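\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\s}{\mathsf s}
\newcommand{\tg}{\mathsf t}
\newcommand{\m}{\mathsf m}
\newcommand{\iv}{\mathsf i}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\rr}{\rightrightarrows}
\newcommand{\R}{\mathbb R}
\newcommand{\inv}{^{-1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
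\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}

\begin{document}
\title{Singular foliated groupoids and their infinitesimal data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the correspondence between multiplicative foliations on a Lie groupoid and IM-foliations on its Lie algebroid to singular foliations and to all source-connected groupoids. A multiplicative singular foliation is determined by its base, its core and a flat partial connection. Unlike in constant rank, such a triple need not integrate, even to a source simply connected groupoid. We determine exactly which triples do. There are two obstructions, a local one and a monodromy. The local one vanishes if the base is locally finitely presented, in particular if it is real analytic. If the core is a subbundle, it vanishes if and only if the minimal number of local generators of the base is constant along the orbits.
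\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper describes infinitesimally the singular foliations on a Lie groupoid that are compatible with the multiplication.

Let $G\rr M$ be a Lie groupoid with Lie algebroid $A$. A \textbf{multiplicative foliation} on $G$ is an involutive subbundle of $TG$ which is a subgroupoid of $TG\rr TM$. On a Lie group, these correspond to ideals in the Lie algebra. On a groupoid, a multiplicative foliation induces subbundles $F_M\subseteq TM$ and $F_{\mathsf c}\subseteq A$ and a flat partial $F_M$-connection on $A/F_{\mathsf c}$. Jotz and Ortiz \cite{JO} call such a triple an \textbf{IM-foliation}, or an infinitesimal ideal system. They prove that if $G$ is source simply connected, then each IM-foliation comes from exactly one multiplicative foliation. The correspondence had been stated by Hawkins \cite{Haw}.

This theory has since been extended to non-involutive subbundles, by means of Spencer operators \cite{CSS}, representations up to homotopy \cite{DJO}, and $\mathcal{VB}$-groupoids \cite{BCH,DE}. See \cite{LM} for a recent account. All these integration results assume constant rank. This excludes natural examples, such as the isotropy of a non-regular Lie algebroid or the characteristic distribution of a non-regular Dirac structure. Two multiplicative distributions of non-constant rank are studied in \cite{Jo}, but we know of no infinitesimal description in that setting.

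\medskip

We work with \textbf{singular foliations} in the sense of Androulidakis and Skandalis \cite{AS}, that is, with locally finitely generated involutive modules of vector fields. Multiplicativity and the axioms of an IM-foliation make sense for modules, and one would expect the theorem of \cite{JO} to hold for them without change. We show that it does not, and we find the exact statement that replaces it.

The new phenomenon is the following. An IM-foliation defines a linear transport equation for sections of $A$ modulo the core. In constant rank this is an ordinary differential equation in a vector bundle. For modules its solutions need not be determined by their initial values. We call the IM-foliation \textbf{tame} if they are (Definition \ref{def:tame}). This condition involves only the Lie algebroid.

\vspace*{0.4cm}
\paragraph{\textbf{Structure of the paper and main results}}
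Section \ref{sec:background} fixes the conventions. In Section \ref{sec:groupoids} we define multiplicative singular distributions and their infinitesimal data, which we call IM-distributions.

\vspace*{0.3cm}
\noindent{\bf Theorem 1} {\it
A multiplicative singular distribution $\cF$ on $G$ induces an IM-distribution $(\cF_M,\cJ,\nabla)$ on $A$. If $G$ is source-connected, then $\cF$ is involutive if and only if this triple is an IM-foliation.}
\vspace*{0.3cm}

In Section \ref{sec:tame} we introduce tameness. We attach to each tame IM-distribution a monodromy representation of the fundamental groups of the source fibres. The main result is proved in Section \ref{sec:integration}, along with the second half of Theorem 1.

\vspace*{0.3cm}
\noindent{\bf Theorem 2} {\it
Let $G$ be a source-connected Lie groupoid. Then $\cF\mapsto(\cF_M,\cJ,\nabla)$ is a bijection from the multiplicative singular distributions on $G$ onto the tame IM-distributions on $A$ with trivial monodromy. It restricts to a bijection between multiplicative singular foliations and tame IM-foliations with trivial monodromy.}
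\vspace*{0.3cm}

Section \ref{sec:criteria} gives criteria for tameness. They are stated in terms of the module $\cN=(\cF_M\oplus\Gamma(A))/\{(\rho(j),j)\mid j\in\cJ\}$ and the numbers $h_k(x)=\dim \cN_x/\fm_x^{k+1}\cN_x$, which do not involve $\nabla$.

\vspace*{0.3cm}
\noindent{\bf Theorem 3} {\it
Let $(\cF_M,\cJ,\nabla)$ be an IM-distribution.
\begin{enumerate}
\item If $\cN$ is locally finitely presented, then the triple is tame. This applies whenever $\cF_M$ is locally finitely presented.
\item If $\cJ$ is closed, then the triple is tame if and only if every $h_k$ is constant along the orbits of $A$.
\item If $\cJ$ consists of the sections of a subbundle, then the triple is tame if and only if $\dim\cF_{M,x}/\fm_x\cF_{M,x}$ is constant along the orbits of $A$.
\end{enumerate}}
\vspace*{0.3cm}

Hence, on a source simply connected groupoid, \emph{multiplicative singular foliations with locally finitely presented base correspond bijectively to IM-foliations with locally finitely presented base}. This contains the integration theorem of \cite{JO}. It also covers every base that is locally generated by real analytic vector fields, while $G$, $\cJ$ and $\nabla$ need only be smooth.

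Section \ref{sec:examples} contains examples, and shows that tameness is a real restriction.

\vspace*{0.3cm}
\noindent{\bf Theorem 4} {\it
There is an IM-foliation on $T\R$, with zero core and with base generated by one vector field, that is not induced by any multiplicative singular distribution on the source simply connected groupoid $\R\times\R\rr\R$.}
\vspace*{0.3cm}

The proofs of \cite{JO} use frames of parallel sections and the integration of $\mathcal{VB}$-algebroids. Neither is available for modules. We integrate instead a flat connection on a quotient sheaf over $G$. The formula defining $\nabla$ and the form of the involutivity criterion are those of \cite{JO,CSS}. The appendix contains the functional analysis needed to handle parameters.

\vspace*{0.4cm}
\paragraph{\textbf{Notation}}
We write $X\sim_fY$ for $f$-related vector fields, and $\fm_x$ for the ideal of germs of functions vanishing at $x$. For a sheaf $\cE$, the notation $e\in\cE$ means that $e$ is a local section, and $\cE_x$ is the stalk at $x$.

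\section{Background}\label{sec:background}

\subsection{Lie groupoids}
The structure maps of $G\rr M$ are $\s,\tg,\epsilon,\iv,\m$, and $G_{(2)}=\{(g,h)\mid \s(g)=\tg(h)\}$. Manifolds are second countable. The base and the source fibres are Hausdorff, but $G$ need not be. The product in $TG\rr TM$ is written $\star$.

We set $A=\ker T\s|_M$, so that $TG|_M=TM\oplus A$. The anchor is $\rho$, and $\cA$ is the sheaf of sections of $A$. For $a\in\cA$, let $a^r$ be the right-invariant extension and let $a^l=-\iv_*a^r$. Then
\[
a^r\sim_\tg\rho(a),\quad a^l|_M=a-\rho(a),\quad [a^r,b^r]=[a,b]^r,\quad [a^r,b^l]=0.
\]
For a map $\gamma:N\to G$, we also write $b\mapsto b^r$ and $c\mapsto c^l$ for the induced isomorphisms $(\tg\gamma)^*A\to\gamma^*\ker T\s$ and $(\s\gamma)^*A\to\gamma^*\ker T\tg$. If $a\in\Gamma_c(A)$ has compact support, then $a^r$ and $\rho(a)$ are complete. Their flows are written $\Phi^a_\tau$ and $\phi^a_\tau$.

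Suppose that a vector field $V$ on $N$ satisfies $V\sim_\gamma a^r$. There is a unique operator $\cL_V$ on sections of $\gamma^*TG$ such that
\[
\cL_V(u\cdot Y\circ\gamma)=V(u)\cdot Y\circ\gamma+u\cdot[a^r,Y]\circ\gamma
\]
for functions $u$ on $N$ and vector fields $Y$ on $G$. In coordinates one checks that
\begin{equation}\label{eq:lie}
\cL_V(T\gamma\circ W)=T\gamma\circ[V,W]
\end{equation}
for every vector field $W$ on $N$.

\subsection{Modules of sections}
A \textbf{module} in a vector bundle $E\to N$ is a locally finitely generated subsheaf of $C^\infty$-modules of the sheaf of sections of $E$. A \textbf{singular distribution} is a module in $TN$, and a \textbf{singular foliation} is an involutive one. For $f:N'\to N$, the pullback $f^*\cE$ is the module in $f^*E$ generated by the sections $e\circ f$ with $e\in\cE$. Thus $(ff')^*\cE={f'}^*f^*\cE$.

On a Hausdorff manifold we use partitions of unity freely. A module has finitely many generators over each relatively compact open set $U$, and its sections over $U$ are combinations of these with coefficients in $C^\infty(U)$.

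A module is \textbf{locally finitely presented} if the sheaf of relations among finitely many local generators is locally finitely generated. This does not depend on the generators. It is \textbf{closed} if its sections over each open set form a closed subspace for the $C^\infty$ topology. Modules that are locally generated by real analytic sections have both properties. This follows from Oka's coherence theorem and from Malgrange's theorems that smooth germs are flat over analytic germs and that analytic sections generate closed modules \cite[Ch.~VI]{Mal}; compare \cite{LLS}.

\section{Singular foliated groupoids}\label{sec:groupoids}

\subsection{Definition and properties}

\begin{definition}\label{def:mult}
A singular distribution $\cF$ on $G$ is \textbf{multiplicative} if:
\begin{enumerate}
\item[(M1)] the image of $\cF$ under $T\s$ is $\s^*\cF_M$, for a singular distribution $\cF_M$ on $M$;
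\item[(M2)] $\iv_*\cF=\cF$;
\item[(M3)] if $(Y,Z)$ is a local vector field on $G_{(2)}$ with $Y\in\pr_1^*\cF$ and $Z\in\pr_2^*\cF$, then $Y\star Z\in\m^*\cF$.
\end{enumerate}
We call $\cF_M$ the \textbf{base} and $\cJ=\epsilon^*\cF\cap\cA$ the \textbf{core} of $\cF$.
\end{definition}

In terms of the pullback foliations of \cite{AS}, condition (M3) reads $\pr_1\inv\cF\cap\pr_2\inv\cF\subseteq\m\inv\cF$. By (M1), every $X\in\cF_M$ has $\s$-related lifts in $\cF$ near each point over its domain, and such lifts generate $\cF$. By (M2) the same holds for $\tg$. Let $\cJ^r$ and $\cJ^l$ be the modules generated by the $j^r$ and by the $j^l$, for $j\in\cJ$.

\begin{lemma}\label{lem:core}
Let $\cF$ be multiplicative. Then $\epsilon^*\cF=\cF_M\oplus\cJ$. In particular $\cJ$ is a module, and $\rho(\cJ)\subseteq\cF_M$. Moreover, for $\gamma:N\to G$,
\begin{align}
\gamma^*\cF\cap\ker T\s&=\gamma^*\cJ^r\quad\text{if $\s\gamma$ is a submersion},\label{eq:kers}\\
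\gamma^*\cF\cap\ker T\tg&=\gamma^*\cJ^l\quad\text{if $\tg\gamma$ is a submersion}.\label{eq:kert}
\end{align}
\end{lemma}

\begin{proof}
Let $Y\in\cF$ be $\s$-projectable. Apply (M3) to $(Y\circ\pr_1,(\iv_*Y)\circ\pr_2)$ and pull back by $g\mapsto(g,g\inv)$. This gives $T\tg\circ Y\in\tg^*\epsilon^*\cF$. Such sections generate $\tg^*\cF_M$, so restriction to $M$ yields $\cF_M\subseteq\epsilon^*\cF$. Since $T\s$ and $T\tg$ map $\epsilon^*\cF$ to $\cF_M$, the first claims follow.

Let $Y\in\cF$ with $T\s\circ Y=0$, and write $Y=b^r$. Apply (M3) to $(Y\circ\pr_1,0)$ and pull back by $g\mapsto(g,g\inv)$. We get $b\in\tg^*\cF_M\oplus\tg^*\cJ$, so $b\in\tg^*\cJ$ and $Y\in\cJ^r$.

Conversely, let $j\in\cJ$, say $j=Y|_M$ with $Y\in\cF$. Choose generators $X_i$ of $\cF_M$ and lifts $Y_i\in\cF$ with $Y_i\sim_\s X_i$. Write $T\s\circ Y=\sum u_i\,X_i\circ\s$. Then $\sum (u_i|_M)X_i=0$, so
\[
Y'=Y-\sum(u_i-u_i\circ\epsilon\circ\s)Y_i
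\]
is a section of $\cF$ with $T\s\circ Y'=0$ and $Y'|_M=j$. Apply (M3) to $(Y'\circ\pr_1,0)$ and pull back by $h\mapsto(1_{\tg(h)},h)$. This gives $j^r\in\cF$, and proves \eqref{eq:kers} for $\gamma=\mathrm{id}$.

Near any point, $\cF$ is therefore generated by $\cJ^r$ and lifts $Y_i\sim_\s X_i$. A relation $\sum u_iX_i=0$ implies $\sum(\s^*u_i)Y_i\in\cJ^r$. Lemma \ref{lem:relations} with $f=\s$ now gives \eqref{eq:kers} in general, and \eqref{eq:kert} follows by inversion.
\end{proof}

\begin{remark}
For a subbundle $F_G\subseteq TG$, Definition \ref{def:mult} is the usual one. If $F_G$ is a subgroupoid, then $T\s$ maps it fibrewise onto its bundle of units \cite{JO}, and (M1)--(M3) follow. Conversely, under (M1)--(M3) the lemma shows that $\cF_M$ comes from a subbundle of $F_G|_M$. The composable pairs in $F_G$ then form a vector bundle over $G_{(2)}$, so (M3) holds pointwise. In general (M3) is a condition on the module, and the pointwise values of $\cF$ need not form a subgroupoid.
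\end{remark}

\subsection{The connection associated to a multiplicative singular distribution}
We write $\bar a$ for the class of $a\in\cA$ in $\cA/\cJ$.

\begin{definition}\label{def:IM}
An \textbf{IM-distribution} on a Lie algebroid $A$ is a triple $(\cF_M,\cJ,\nabla)$ of the following kind. The modules $\cF_M$ in $TM$ and $\cJ$ in $A$ satisfy $\rho(\cJ)\subseteq\cF_M$. The $\R$-bilinear sheaf map $\nabla:\cF_M\times\cA\to\cA/\cJ$ is $C^\infty$-linear in the first argument, and $\nabla_X(ua)=u\nabla_Xa+X(u)\bar a$. Finally,
\begin{enumerate}
\item[(I1)] $\nabla_{\rho(j)}a=\overline{[j,a]}$,
\item[(I2)] $X_a:=[X,\rho(a)]-\rho(a')\in\cF_M$,
\item[(I3)] $\nabla_X[a,b]=\overline{[a',b]+[a,b']}+\nabla_{X_a}b-\nabla_{X_b}a$,
\end{enumerate}
for all $X\in\cF_M$, $j\in\cJ$, $a,b\in\cA$ and representatives $a',b'$ of $\nabla_Xa,\nabla_Xb$.

It is an \textbf{IM-foliation} if, in addition, $\cF_M$ is involutive, $\nabla_Xj=0$ for all $j\in\cJ$, and the induced $\cF_M$-connection on $\cA/\cJ$ is flat.
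\end{definition}

By (I1), the choice of representatives is immaterial. These axioms are the module version of those in \cite{CSS,DJO}. They are tensorial in $a$ and $b$. For a flat connection in constant rank they can thus be tested on parallel frames, with $a'=b'=0$, and there they become the axioms of \cite{JO}.

\begin{theorem}\label{thm:diff}
Let $\cF$ be multiplicative. There is a unique map $\nabla:\cF_M\times\cA\to\cA/\cJ$ such that
\begin{equation}\label{eq:key}
[Y,a^r]-(\nabla_Xa)^r\in\cF\qquad\text{whenever } Y\in\cF,\ Y\sim_\tg X.
\end{equation}
If $\hat X\in\cF$ satisfies $\hat X\sim_\s X$ and $\hat X|_M=X$, then $\nabla_Xa$ is the class of $[\hat X,a^r]|_M$. The triple $(\cF_M,\cJ,\nabla)$ is an IM-distribution.
\end{theorem}

\begin{proof}
Uniqueness holds because $c^r\in\cF$ implies $c\in\cJ$. A vector field $\hat X$ as in the statement exists near each unit: by Lemma \ref{lem:core}, we can correct any $\s$-related lift of $X$ by some $j^r$. Since $[\hat X,a^r]\sim_\s0$, its restriction $a'$ to $M$ is a section of $A$.

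Let $Y\in\cF$ with $Y\sim_\tg X$. On $G_{(2)}$ consider
\[
W=(\hat X\circ\pr_1,Y\circ\pr_2),\qquad V=(a^r\circ\pr_1,0).
\]
Then $V\sim_\m a^r$ and $[V,W]=([a^r,\hat X]\circ\pr_1,0)$. By (M3) we can write $T\m\circ W=\sum u_i\,Y_i\circ\m$ with $Y_i\in\cF$. By \eqref{eq:lie},
\[
T\m\circ[V,W]=\sum V(u_i)\,Y_i\circ\m+\sum u_i\,[a^r,Y_i]\circ\m.
\]
Restrict to the points $(1_{\tg(h)},h)$. There $\sum u_iY_i=Y$, and the left-hand side is $-{a'}^r$. Hence $-{a'}^r\equiv[a^r,Y]$ modulo $\cF$, which is \eqref{eq:key}.

Linearity and the Leibniz rule follow from \eqref{eq:key} and uniqueness. Taking $Y=j^r$ gives (I1). The section $Y_a=[Y,a^r]-{a'}^r$ of $\cF$ is $\tg$-related to $X_a$, which gives (I2). Finally, the Jacobi identity and \eqref{eq:key} give, modulo $\cF$,
\[
[Y,[a,b]^r]=[Y_a+{a'}^r,b^r]+[a^r,Y_b+{b'}^r]
\equiv\bigl([a',b]+[a,b']+\nabla_{X_a}b-\nabla_{X_b}a\bigr)^r.
\]
This is (I3).
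\end{proof}

\section{Tame IM-distributions}\label{sec:tame}

Throughout this section, $(\cF_M,\cJ,\nabla)$ is an IM-distribution on the Lie algebroid $A$ of $G$.

\subsection{A flat connection along the source fibres}
Let $\mu:N\to M$ be a submersion and $a\in\cA$. For $\xi=\sum u_i\,X_i\circ\mu\in\mu^*\cF_M$, set
\[
\nabla_\xi a=\sum u_i\,(\nabla_{X_i}a)\circ\mu\ \in\ \mu^*\cA/\mu^*\cJ.
\]
This is well defined by Lemma \ref{lem:relations}, with $f=\mathrm{id}$ and $\cK=\cJ$.

Let $\cP$ be the module of vector fields $Y$ on $G$ with $T\tg\circ Y\in\tg^*\cF_M$. It is generated by its $\tg$-projectable sections, and it contains $\cJ^r$. We set
\[
\cQ=\cP/\cJ^r,\qquad \gamma^*\cQ=\gamma^*\cP/\gamma^*\cJ^r\quad\text{for }\gamma:N\to G.
\]
Note that $\gamma^*\cP$ consists of all $Y$ with $T\tg\circ Y\in(\tg\gamma)^*\cF_M$. If $\tg\gamma$ is a submersion and $V\sim_\gamma a^r$, define
\begin{equation}\label{eq:D}
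D_VY=\cL_VY+(\nabla_{T\tg\circ Y}\,a)^r\pmod{\gamma^*\cJ^r},\qquad Y\in\gamma^*\cP.
\end{equation}
For $\gamma=\mathrm{id}$ and $V=a^r$ we write $D_a$. The operator $D_V$ satisfies the Leibniz rule. It commutes with pullback by maps that relate the vector fields $V$, whenever both sides are defined. Since $\s\gamma$ is constant along $V$, we also have
\begin{equation}\label{eq:Ts}
T\s\circ D_VY=V(T\s\circ Y).
\end{equation}

\begin{lemma}
The operators $D_a$ define a flat partial connection $D$ on $\cQ$ along $\ker T\s$. Left-invariant vector fields are parallel.
\end{lemma}

\begin{proof}
Let $Y\sim_\tg X\in\cF_M$. Then $D_aY$ is represented by $[a^r,Y]+{a'}^r$, which is $\tg$-related to $-X_a$ and so lies in $\cP$ by (I2). By (I1), $D_aj^r=0$. So $D_a$ acts on $\cQ$. The Leibniz rule for $\nabla$ gives $D_{ua}=(\tg^*u)D_a$, so $D$ extends to all sections of $\ker T\s$. Moreover,
\[
D_aD_bY=[a^r,[b^r,Y]]+\bigl([a,b']-\nabla_{X_b}a\bigr)^r.
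\]
Antisymmetrizing and using (I3), we get $[D_a,D_b]Y=D_{[a,b]}Y$. This proves flatness, because such $Y$ generate $\cP$. The last claim follows from $c^l\sim_\tg0$ and $[a^r,c^l]=0$.
\end{proof}

The restriction of $\cQ$ to the units is
\[
\cN=\epsilon^*\cQ=\{(Z,b)\in\Gamma(TM)\oplus\cA\mid Z+\rho(b)\in\cF_M\}\,/\,(0\oplus\cJ).
\]
The map $(Z,b)\mapsto(Z+\rho(b),b)$ identifies it with the module $\cN$ of the introduction. It is generated by $\cF_M$ and the sections $c^l|_M=(-\rho(c),c)$.

\subsection{Tameness}
Let $a\in\Gamma_c(A)$. A \textbf{flow box} of $a$ is a set
\[
\Omega=\{(\phi^a_\tau(x),\tau)\mid x\in U,\ \tau\in I\}\subseteq M\times\R,
\]
where $U\subseteq M$ is open and relatively compact and $I\ni0$ is a bounded open interval. Let $p:\Omega\to M$ be the projection. Sections $b$ of $p^*A$ are time-dependent sections $b_\tau$ of $A$. The \textbf{transport equation} is
\begin{equation}\label{eq:T}
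\rho(b)\in p^*\cF_M,\qquad \partial_\tau b+[a,b]+\nabla_{\rho(b)}a\equiv0\pmod{p^*\cJ}.
\end{equation}
The operator $b\mapsto[a,b]+\nabla_{\rho(b)}a$ is the basic connection familiar from the adjoint representation \cite{DJO,CSS}.

\begin{definition}\label{def:tame}
An IM-distribution is \textbf{tame} if, for all $a\in\Gamma_c(A)$, every solution $b$ of \eqref{eq:T} on a flow box with $b_0\in\cJ$ lies in $p^*\cJ$.
\end{definition}

\begin{proposition}\label{prop:necessary}
Suppose that the IM-distribution is induced by a multiplicative $\cF$. Then $D$ preserves $\cF/\cJ^r$, the $\s$-projectable sections of $\cF$ are parallel, and the IM-distribution is tame.
\end{proposition}

\begin{proof}
The first claim is \eqref{eq:key}. The second then follows from \eqref{eq:Ts} and \eqref{eq:kers}.

Let $b$ solve \eqref{eq:T} with $b_0\in\cJ$. Identify $\Omega$ with $U\times I$ by the flow, and set $\gamma(x,\tau)=\Phi^a_\tau(1_x)$. Both $\s\gamma=\pr_U$ and $\tg\gamma=p$ are submersions, and \eqref{eq:T} says that $D_{\partial_\tau}(b^r)=0$.

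Since $T\tg$ maps $\cF$ onto $\tg^*\cF_M$, we can write $b^r=Y+c^l$ with $Y\in\gamma^*\cF$ and $c$ a section of $\pr_U^*A$. Applying $D_{\partial_\tau}$ gives $(\partial_\tau c)^l\in\gamma^*\cF$, so $\partial_\tau c\in\pr_U^*\cJ$ by \eqref{eq:kert}. In the same way, $b_0\in\cJ$ gives $c_0\in\cJ$.

Expand $\partial_\tau c$ in generators of $\cJ$ over $U$ and integrate the coefficients in $\tau$. This shows $c\in\pr_U^*\cJ$. Hence $b^r\in\gamma^*\cF$, and $b\in p^*\cJ$ by \eqref{eq:kers}.
\end{proof}

\emph{For the rest of this section we assume that the IM-distribution is tame.}

\begin{lemma}\label{lem:propagation}
Let $\gamma_0:S\to G$ be such that $\tg\gamma_0$ is a submersion. Let $a\in\Gamma_c(A)$ and define $\gamma:S\times I\to G$ by $\gamma(n,\tau)=\Phi^a_\tau(\gamma_0(n))$. If a section $q$ of $\gamma^*\cQ$ over $S\times I$ satisfies $D_{\partial_\tau}q=0$ and $q|_{\tau=0}=0$, then $q=0$.
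\end{lemma}

\begin{proof}
We may assume that $I$ is bounded and that $S=U\times P$, with $U$ relatively compact, $P\subseteq\R^k$ open and $\tg\gamma_0=\pr_U$. By \eqref{eq:Ts}, a representative of $q$ lies in $\ker T\s$, so it has the form $b^r$. Under $S\times I\cong\Omega\times P$, the section $b$ solves \eqref{eq:T} with a parameter in $P$.

Choose generators $X_i$ of $\cF_M$ and $j_l$ of $\cJ$ over $p(\Omega)$, and representatives $c_i$ of $\nabla_{X_i}a$. Let $\mathsf E$ be the Fr\'echet space of tuples $(\beta,u,v,w)$, formed by a section of $p^*A$ and functions on $\Omega$, $\Omega$ and $U$, such that
\[
\rho(\beta)=\sum u_iX_i,\qquad \partial_\tau\beta+[a,\beta]+\sum u_ic_i=\sum v_lj_l,\qquad \beta_0=\sum w_lj_l.
\]
The hypotheses provide a smooth map $P\to\mathsf E$ with first component $b$. By tameness, the image of $(\beta,u,v,w)\mapsto\beta$ is contained in the image of $(z_l)\mapsto\sum z_lj_l$, where $z_l\in C^\infty(\Omega)$. Lemma \ref{lem:lifting} gives $b=\sum z_lj_l$ with $z_l\in C^\infty(\Omega\times P)$.
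\end{proof}

Let $(N,\gamma,\pi)$ be either $(G,\mathrm{id},\s)$ or $(G_{(2)},\m,\pr_2)$. Let $a_N$ denote $a^r$ or $(a^r\circ\pr_1,0)$, respectively. These vector fields span $\ker T\pi$. A section of $\gamma^*\cQ$ is called parallel if all $D_{a_N}$ annihilate it.

\begin{corollary}\label{cor:identity}
Let $q$ be a parallel section of $\gamma^*\cQ$ on an open set $O\subseteq N$. Let $\sigma$ be a local section of $\pi$ with values in $O$, such that $\tg\gamma\sigma$ is a submersion and $q\circ\sigma=0$. Then $q$ vanishes near each point that can be joined to the image of $\sigma$ by a path in $O$ contained in a fibre of $\pi$.
\end{corollary}

\begin{proof}
Choose $a_1,\dots,a_d\in\Gamma_c(A)$ forming a frame near a given point in the image of $\tg\gamma\sigma$. Compose $\sigma$ with the flows of $(a_1)_N,\dots,(a_d)_N$, and apply Lemma \ref{lem:propagation} $d$ times. The resulting map is a local diffeomorphism for small times, so $q$ vanishes near the image of $\sigma$.

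Now apply the lemma with $S$ an open subset of $N$. It shows that the largest open set on which $q$ vanishes is invariant under the flows in $O$ of all the $a_N$. The orbits of these flows are the connected components of the fibres of $\pi|_O$.
\end{proof}

\subsection{Parallel sections and monodromy}
Let $\cS\subseteq\cQ$ be the sheaf of parallel sections, and let $d$ be the rank of $A$.

\begin{proposition}\label{prop:local}
Each point of $G$ has a neighbourhood $O\cong U\times I^d$, with $\s=\pr_U$, on which $\cQ$ is generated by finitely many parallel sections. The restriction of $\cS$ to each source fibre is a locally constant sheaf, and restriction to $M$ is a bijection $\cS_{1_x}\to\cN_x$.
\end{proposition}

\begin{proof}
Take a local bisection $\beta$ through the point, with $\beta=\epsilon$ if the point is a unit. Take $a_1,\dots,a_d\in\Gamma_c(A)$ forming a frame near its target. For small $U$ and $I$,
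\[
(x,\tau_1,\dots,\tau_d)\mapsto\Phi^{a_d}_{\tau_d}\cdots\Phi^{a_1}_{\tau_1}(\beta(x))
\]
is a diffeomorphism onto an open set $O$. Its slices $U\times\{\tau\}$ are bisections. Let $N_k=\{\tau_{k+1}=\dots=\tau_d=0\}$ and $\partial_k=\partial/\partial\tau_k$. Then $\tg|_{N_k}$ is a submersion, and $\partial_k=a_k^r$ along $N_k$.

Shrink $O$ so that $\cP$ has generators $Y_1,\dots,Y_n$ on it, and write $D_{\partial_k}Y_i\equiv\sum_m(\omega_k)_{mi}Y_m$. Define an invertible matrix function $F$ on $O$ by $F=1$ on $N_0$ and, successively for $k=1,\dots,d$, by
\[
\partial_kF+\omega_kF=0\quad\text{on }N_k.
\]
The classes $q_i$ of $\sum_mF_{mi}Y_m$ generate $\cQ$. Each $D_{\partial_k}q_i$ is a combination of the $Y_m$ whose coefficients vanish on $N_k$.

We show by induction on $k$ that $(D_{\partial_l}q_i)|_{N_k}=0$ for all $l\le k$. This is clear for $l=k$. For $l<k$, flatness gives $D_{\partial_k}D_{\partial_l}q_i=D_{\partial_l}D_{\partial_k}q_i$. The right-hand side vanishes along $N_k$, because $\partial_l$ is tangent to $N_k$. By the induction hypothesis, $D_{\partial_l}q_i$ vanishes along $N_{k-1}$. Lemma \ref{lem:propagation}, applied to $N_k=N_{k-1}\times I$, completes the step. For $k=d$ we find that the $q_i$ are parallel.

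Let $q$ be a parallel germ at $g\in O$. On the slice through $g$ it equals $\sum u_iq_i$, for functions $u_i$ defined near $\s(g)$. By Corollary \ref{cor:identity}, $q=\sum(\s^*u_i)q_i$ near $g$. So $q$ extends to a neighbourhood of $\{\s(g)\}\times I^d$, and the corollary shows that the extension is unique along this set. Hence $\cS$ is locally constant along the fibres. The map $\cS_{1_x}\to\cN_x$ is surjective because the $q_i$ generate, and injective by the corollary.
\end{proof}

\begin{definition}
The \textbf{monodromy} at $x\in M$ is the action of $\pi_1(\s\inv(x),1_x)$ on $\cN_x\cong\cS_{1_x}$ by continuation of parallel germs. The monodromy is \textbf{trivial} if this action is trivial for all $x$.
\end{definition}

\begin{corollary}\label{cor:lift}
Suppose that $G$ is source-connected and that the monodromy is trivial. For each section $X$ of $\cF_M$ over $U$, there is a unique parallel section $\tilde X$ of $\cQ$ over $\s\inv(U)$ that restricts on $M$ to the class of $X$. The map $X\mapsto\tilde X$ is additive, $\widetilde{uX}=(\s^*u)\tilde X$, and the representatives of $\tilde X$ are $\s$-related to $X$.
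\end{corollary}

\begin{proof}
Continuation along the fibres defines a germ $\tilde X_g\in\cS_g$ for every $g\in\s\inv(U)$. We check that these germs come from a section.

Join $1_x$ to $g$ by a path in $\s\inv(x)$, and cover the path by a chain $O_0,\dots,O_k$ of neighbourhoods as in Proposition \ref{prop:local}. For a small neighbourhood $U'$ of $x$, the continuation along the path is given by parallel sections $q^{(i)}$ on $O_i\cap\s\inv(U')$. The section $q^{(0)}$ restricts to the class of $X$, and consecutive sections agree on an open set meeting $\s\inv(x)$. After shrinking $U'$, each of these open sets meets every fibre over $U'$. So the same chain computes the continuation in all these fibres, and $\tilde X=q^{(k)}$ near $g$.

Uniqueness and linearity follow from Corollary \ref{cor:identity}, and the last claim follows from \eqref{eq:Ts}.
\end{proof}

\section{Integration}\label{sec:integration}

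\subsection{Reconstruction of the distribution from the connection}

\begin{theorem}\label{thm:main}
Let $G$ be source-connected. An IM-distribution on $A$ is induced by a multiplicative singular distribution $\cF$ on $G$ if and only if it is tame and has trivial monodromy. In that case $\cF$ is unique. It is generated by $\cJ^r$ and the representatives of the sections $\tilde X$, for $X\in\cF_M$.
\end{theorem}

\begin{proof}
Suppose that $\cF$ exists. Tameness is Proposition \ref{prop:necessary}. By \eqref{eq:kers}, the local $\s$-related lifts in $\cF$ of $X\in\cF_M(U)$ glue to a section of $\cQ$ over $\s\inv(U)$. This section is parallel by Proposition \ref{prop:necessary}, and it restricts to the class of $X$ by Lemma \ref{lem:core}. The parallel sections $c^l$ are also defined along entire source fibres. Every element of $\cN_x$ is a sum of restrictions of these two kinds, so the monodromy is trivial. The glued section is therefore $\tilde X$. This gives the description of $\cF$, and hence its uniqueness.

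Conversely, assume tameness and trivial monodromy, and let $\cF$ be generated as in the statement. It is locally finitely generated and satisfies (M1). A relation $\sum u_iX_i=0$ implies $\sum(\s^*u_i)\tilde X_i=0$ in $\cQ$. So Lemma \ref{lem:relations} shows that \eqref{eq:kers} holds for $\cF$. Since $\tilde X$ restricts to the class of $X$, we also have $\epsilon^*\cF=\cF_M\oplus\cJ$.

\smallskip
\emph{Step 1: a product formula.}
Let $Z\in\cF$ be defined on an open set $O$, with $Z\sim_\s X$. By \eqref{eq:kers}, $Z$ represents $\tilde X$. Shrink $O$ so that $T\tg\circ Z=\sum u_i\,X_i\circ\tg$ with $X_i\in\cF_M$. On $\pr_2\inv(O)\subseteq G_{(2)}$ set
\[
Z'(g,h)=\sum u_i(h)\,\tilde X_i(g).
\]
This is a section of $\pr_1^*\cQ$. Its local representatives, also written $Z'$, lie in $\pr_1^*\cF$, and $W=(Z',Z\circ\pr_2)$ is tangent to $G_{(2)}$. We have $(Z'+b^r)\star Z=Z'\star Z+b^r$, so $Z'\star Z$ is a well-defined section of $\m^*\cQ$ over $\pr_2\inv(O)$. We claim that
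\begin{equation}\label{eq:product}
Z'\star Z=\tilde X\circ\m\qquad\text{in }\m^*\cQ.
\end{equation}

Let $V=(a^r\circ\pr_1,0)$. Then $[V,W]=(\cL_VZ',0)$, and $T\tg\circ(Z'\star Z)=T\tg\circ Z'$. By \eqref{eq:lie} and \eqref{eq:D},
\[
D_V(Z'\star Z)=(D_VZ')\star0.
\]
This vanishes, because the $\tilde X_i$ are parallel and $V$ annihilates the functions $u_i\circ\pr_2$. So both sides of \eqref{eq:product} are parallel.

Along $\sigma(h)=(1_{\tg(h)},h)$, the section $Z'$ equals the unit $T\tg\circ Z$ modulo $\tg^*\cJ$. Hence both sides restrict there to the class of $Z$. The fibres of $\pr_2$ are connected, so Corollary \ref{cor:identity} gives \eqref{eq:product}.

\smallskip
\emph{Step 2: multiplication.}
Let $(Y,Z)$ be as in (M3). Write $Z=\sum v_k\,Z_k\circ\pr_2$, with $\s$-projectable $Z_k\in\cF$ and functions $v_k$ on $G_{(2)}$. Then
\[
(Y,Z)=\sum v_k\,(Z_k',Z_k\circ\pr_2)+(Y_0,0),
\]
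where $Y_0\in\pr_1^*\cF\cap\ker T\s=\pr_1^*\cJ^r$. Thus $Y_0\star0\in\m^*\cJ^r$, and \eqref{eq:product} gives $Y\star Z\in\m^*\cF$.

\smallskip
\emph{Step 3: inversion.}
Let $Z$ be as in Step 1, and pull \eqref{eq:product} back by $h\mapsto(h\inv,h)$. We obtain $j\in\s^*\cJ$ with
\[
\bigl(Z'(h\inv,h)-j(h)\star0_{h\inv}\bigr)\star Z(h)=T\epsilon\bigl(T\s(Z(h))\bigr).
\]
The first factor is therefore $T\iv(Z(h))$, and it is a section of $\iv^*\cF$. So $\iv_*Z\in\cF$, which proves (M2).

\smallskip
\emph{Step 4: the infinitesimal data.}
The base and the core of $\cF$ are $\cF_M$ and $\cJ$. Near a unit, choose a representative $\hat X$ of $\tilde X$ with $\hat X|_M=X$. Restricting $D_a\hat X=0$ to $M$ shows that $[\hat X,a^r]|_M$ represents $\nabla_Xa$. By Theorem \ref{thm:diff}, $\cF$ induces $\nabla$.
\end{proof}

\subsection{Involutivity}

\begin{theorem}\label{thm:inv}
Let $G$ be source-connected. A multiplicative singular distribution $\cF$ on $G$ is involutive if and only if $(\cF_M,\cJ,\nabla)$ is an IM-foliation.
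\end{theorem}

\begin{proof}
If $\cF$ is involutive, then $\cF_M$ is involutive, as one sees by bracketing $\tg$-related lifts. Also $\nabla_Xj=0$ for $j\in\cJ$, by \eqref{eq:key}. So we may assume these two properties. They imply $[\cF,\cF]\subseteq\cP$ and $[\cF,\cJ^r]\subseteq\cF$. The bracket thus induces a $C^\infty$-bilinear map
\[
K:\cF/\cJ^r\times\cF/\cJ^r\to\cP/\cF,
\]
and $D$ acts on each of these quotients.

Let $Y,Y'\in\cF$ be $\tg$-related to $X,X'$, and let $c,c'$ represent $\nabla_Xa,\nabla_{X'}a$. Then $Y_1=[a^r,Y]+c^r$ and $Y_1'=[a^r,Y']+{c'}^r$ lie in $\cF$ and represent $D_aY$ and $D_aY'$. The Jacobi identity gives
\[
[a^r,[Y,Y']]=[Y_1,Y']+[Y,Y_1']+[Y',c^r]-[Y,{c'}^r].
\]
Applying \eqref{eq:key} to the last two terms, we find in $\cP/\cF$ that
\begin{equation}\label{eq:curv}
D_a\bigl(K(Y,Y')\bigr)-K(D_aY,Y')-K(Y,D_aY')=-\bigl(R(X,X')\bar a\bigr)^r,
\end{equation}
where $R$ is the curvature of $\nabla$. If $K=0$, then $R=0$.

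Conversely, suppose that $R=0$. The left-hand side of \eqref{eq:curv} is $C^\infty$-bilinear, so it vanishes for all $Y,Y'\in\cF$. Now let $Y,Y'$ be local representatives of $\tilde X,\tilde X'$. They are parallel, so $D_a[Y,Y']\in\cF/\cJ^r$. Since $[Y,Y']\sim_\s[X,X']$, equations \eqref{eq:Ts} and \eqref{eq:kers} give $D_a[Y,Y']=0$.

The class of $[Y,Y']$ in $\cQ$ does not depend on the representatives, because the bracket of $Y$ or $Y'$ with a section of $\cJ^r$ lies in $\cF\cap\ker T\s=\cJ^r$. These classes therefore glue to a parallel section along entire source fibres. Choosing $Y|_M=X$ and $Y'|_M=X'$ shows that it restricts to the class of $[X,X']$. Hence it equals $\widetilde{[X,X']}$, and $K=0$.
\end{proof}

Theorems \ref{thm:diff}, \ref{thm:main} and \ref{thm:inv} prove Theorems 1 and 2.

\section{Criteria for tameness}\label{sec:criteria}

We now prove Theorem 3. Here $A$ need not be integrable. Part (1) applies to a module of relations the classical argument showing that a singular foliation is preserved by its own flows \cite{Her,AS,GY}.

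Fix $a\in\Gamma_c(A)$ and a flow box $\Omega$ over $U$. Let $M_0$ be a relatively compact open set containing $U$ and the support of $a$. It is invariant under $\phi_\tau=\phi^a_\tau$. By (I1) and (I2), the formula
\[
\delta(Z,b)=\bigl([\rho(a),Z],\ [a,b]+\nabla_{Z+\rho(b)}a\bigr)
\]
defines an operator on $\cN$ with $\delta(ue)=u\,\delta e+\rho(a)(u)\,e$.

Choose pairs $e_1,\dots,e_n$ generating $\{(Z,b)\mid Z+\rho(b)\in\cF_M\}$ near the closure of $M_0$. Let $\cR$ be the sheaf of $n$-tuples of functions $f$ with $\sum f_ie_i\in0\oplus\cJ$, so that $\cN=(C^\infty)^n/\cR$. Writing $\delta e_i\equiv\sum_m\omega_{mi}e_m$, we lift $\delta$ to the operator $\Delta=\rho(a)+\omega$ on $(C^\infty)^n$. It preserves $\cR$.

If $f\in C^\infty(\Omega)^n$ and $(Z,b)=\sum f_ie_i$, then modulo $0\oplus p^*\cJ$ we have
\begin{equation}\label{eq:Delta}
\sum\bigl((\partial_\tau+\Delta)f\bigr)_ie_i\equiv\bigl(\partial_\tau Z+[\rho(a),Z],\ \partial_\tau b+[a,b]+\nabla_{Z+\rho(b)}a\bigr).
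\end{equation}
In particular, a solution of \eqref{eq:T} with $b_0\in\cJ$ can be written $(0,b)=\sum f_ie_i$, where
\begin{equation}\label{eq:f}
f_0\in\cR,\qquad (\partial_\tau+\Delta)f=g,\qquad \sum g_ie_i\in0\oplus p^*\cJ.
\end{equation}
Here $f_0$ denotes the value of $f$ at $\tau=0$.

\begin{proof}[Proof of Theorem 3 (1)]
If $\cF_M$ is locally finitely presented, then so is $\cN$, as a quotient of $\cF_M\oplus\cA$ by a locally finitely generated subsheaf.

Assume that $\cN$ is locally finitely presented. Then $\cR$ has generators $r^1,\dots,r^m$ over $M_0$, and $\Delta r^l=\sum_k\eta_{kl}r^k$ for some matrix function $\eta$. Let $f$ and $g$ be as in \eqref{eq:f}. Apply Lemma \ref{lem:relations} with $\cK=\cR$, sending the $e_i$ to the standard basis and the generators of $0\oplus\cJ$ to zero. It gives $g=\sum v_lr^l$ with $v_l\in C^\infty(\Omega)$.

Solve the linear equation $(\partial_\tau+\rho(a)+\eta)u=v$ along the flow lines in $\Omega$, with initial values such that $\sum u_lr^l=f_0$ at $\tau=0$. Then $\sum u_lr^l$ and $f$ solve the same linear initial value problem, so they are equal. Hence $b\in p^*\cJ$.
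\end{proof}

\begin{proof}[Proof of Theorem 3 (2) and (3)]
The operator $\Delta$ generates a one-parameter group $\Psi_\tau$ on $C^\infty(M_0)^n$. It has the form $\Psi_\tau f=F_\tau\cdot(f\circ\phi_\tau)$ with invertible matrices $F_\tau$, so it maps $k$-jets at $\phi_\tau(x)$ isomorphically to $k$-jets at $x$. Let $R^k(x)$ be the space of $k$-jets at $x$ of sections of $\cR$. Its codimension is $h_k(x)$.

\smallskip
\emph{Necessity.} Assume tameness. Let $r\in\cR(M_0)$, set $f_\tau=\Psi_{-\tau}r$, and write $(Z,b)=\sum f_ie_i$. By \eqref{eq:Delta}, $\partial_\tau Z+[\rho(a),Z]=0$. As $Z_0=0$, we get $Z=0$. Then $b$ solves \eqref{eq:T} with $b_0\in\cJ$, so $f_\tau\in\cR$ for all $\tau$. Thus $\Psi_\tau$ preserves $\cR$, and $h_k\circ\phi_\tau=h_k$. Since $a$ is arbitrary, $h_k$ is constant along the orbits.

\smallskip
\emph{Sufficiency.} Assume that $\cJ$ is closed, so that $\cR$ is closed too. Suppose that $h_k$ is constant along the orbits, and fix $x\in M_0$. The curves $c_r(\tau)=j^k_x(\Psi_\tau r)$, for $r\in\cR(M_0)$, span at each time a subspace of codimension $h_k(\phi_\tau(x))=h_k(x)$. These subspaces form a smooth bundle over $\R$. It is constant because $\dot c_r=c_{\Delta r}$. Hence
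\begin{equation}\label{eq:jets}
j^k_x(\Psi_\tau r)\in R^k(x)\qquad\text{for all } x,\ \tau \text{ and } r\in\cR(M_0).
\end{equation}

Whitney's spectral theorem \cite[Ch.~II]{Mal} says that a section belongs to a closed submodule if each of its jets, at each point, is the jet of an element of the submodule. So if \eqref{eq:jets} holds for all $k$, then $\Psi_\tau$ preserves $\cR$. If $\cJ$ comes from a subbundle $J$, then membership in $\cR$ is a pointwise condition, and $k=0$ suffices.

Now let $f$ and $g$ be as in \eqref{eq:f}. On $U$ we have
\[
\Psi_\tau f_\tau=f_0+\int_0^\tau\Psi_\sigma g_\sigma\,d\sigma,
\]
and the right-hand side lies in the closed space $\cR(U)$. So $b_\tau\in\cJ$ for each $\tau$. Locally, $\tau\mapsto b_\tau$ is then a smooth curve in a Fr\'echet space $\cJ(U')$, which is the image of $(z_l)\mapsto\sum z_lj_l$ for generators $j_l$. Lemma \ref{lem:lifting} gives $b\in p^*\cJ$.

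\smallskip
Finally, in case (3) a complement of $J$ in $A$ gives $\cN\cong\cF_M\oplus\Gamma(A/J)$. Therefore $h_0(x)=\dim\cF_{M,x}/\fm_x\cF_{M,x}+\operatorname{rank}(A/J)$.
\end{proof}

\section{Examples and further remarks}\label{sec:examples}

\subsection{An IM-foliation that does not integrate}
Let $\chi(x)=e^{-1/x}$ for $x>0$ and $\chi(x)=0$ for $x\le0$.

\begin{proof}[Proof of Theorem 4]
Let $A=T\R$ and $\cJ=0$, and let $\cF_M$ be generated by $X=\chi\,\partial_x$. Set
\[
\nabla_{uX}a=u[X,a].
\]
This is well defined: if $uX=0$, then $u$ vanishes for $x>0$, while $[X,a]$ vanishes for $x\le0$. Condition (I1) is empty, and (I2) holds with $(uX)_a=-a(u)X$. Condition (I3) follows from the Jacobi identity. The connection is flat because $\cF_M$ has one generator. So this is an IM-foliation.

Take $a\in\Gamma_c(A)$ equal to $\partial_x$ near the origin. On a small flow box around $(0,0)$, the section
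\[
b=\chi(x)\chi(\tau-x)\,\partial_x
\]
solves \eqref{eq:T}. Indeed,
\[
\partial_\tau b+[a,b]=\chi'(x)\chi(\tau-x)\,\partial_x=-\nabla_{\rho(b)}a.
\]
We have $b_0=0$, but $b\ne0$ for $0<x<\tau$. So the IM-foliation is not tame, and Proposition \ref{prop:necessary} shows that it does not integrate.
\end{proof}

\begin{remark}
The triple above is the linearization of the multiplicative vector field $(X,X)$ on $\R\times\R$. One might weaken Definition \ref{def:mult} so as to admit every module generated by a multiplicative vector field. Then uniqueness is lost.

To see this, let $X_c=(\chi(x-1)+c\,\chi(-x))\partial_x$ for $c>0$. We have $X_c=u_cX_1$, with $u_c$ positive and locally constant on the support of $X_1$. So all the $X_c$ generate the same module $\cF_M$ and define the same connection $\nabla_{X_c}a=[X_c,a]$. But the vector fields $(X_c,X_c)$ span different lines at $(2,-1)$.
\end{remark}

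\subsection{Normal singular subalgebroids}
Let $\cJ$ be an involutive module in $A$, that is, a singular subalgebroid \cite{Zam}. Assume that $[\cJ\cap\ker\rho,\cA]\subseteq\cJ$. Then $\cF_M=\rho(\cJ)$ and $\nabla_{\rho(j)}a=\overline{[j,a]}$ define an IM-foliation, by the Jacobi identity. The map $c\mapsto c^l|_M$ induces an isomorphism $\cA/(\cJ\cap\ker\rho)\cong\cN$. In the tame case the monodromy is therefore trivial, and $\widetilde{\rho(j)}=-j^l$. Theorems 2 and 3 give the following.

\begin{corollary}
If, in addition, $\cJ\cap\ker\rho$ is locally finitely generated, then $\cJ^r+\cJ^l$ is a multiplicative singular foliation with core $\cJ$ on every source-connected groupoid integrating $A$.
\end{corollary}

For subbundles of $\ker\rho$, this reflects the known fact that ideals are representations of every source-connected integration \cite[Appendix~B]{Mar}. The corollary also applies to the sections of $\ker\rho$, whenever these form a module. Likewise it applies to the sections of $\mathsf D\cap TM$ for a Dirac structure $\mathsf D$, whenever these form a module. Both conditions hold in the real analytic case, whether or not the rank is constant.

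\begin{example}
Closedness of $\cJ$ cannot be omitted from Theorem 3 (2). Let $A\to\R^2$ have a commuting frame $\partial,e$ with $\rho(\partial)=\partial_x$ and $\rho(e)=0$. Let $\eta=e^{-1/y^2}$, and let $\cJ$ be generated by $\chi(x)\partial+\eta e$ and $\eta^2e$. Then $\cJ$ is involutive, and
\[
\cJ\cap\ker\rho=\{(u\eta+v\eta^2)e\mid u\chi=0\}
\]
is stable under brackets with $\cA$. So we obtain an IM-foliation as above.

The sheaf $\cJ\cap\ker\rho$ consists of all multiples of $e$ where $y\neq0$, and its sections are flat along $y=0$. Hence all $h_k$ are constant along the orbits. However, $b=\eta\,\chi(\tau-x)e$ solves \eqref{eq:T} for $a$ equal to $\partial$ near the origin. It satisfies $b_0\in\cJ$, but $b_\tau\notin\cJ$ for $\tau>0$.
\end{example}

\subsection{Monodromy and connectedness}

\begin{example}
Let $A=TS^1$ and $\cJ=0$, and let $\cF_M$ be generated by $X=\sin\theta\,\partial_\theta$. For $\lambda\in\R$, the formula $\nabla_X\partial_\theta=[X,\partial_\theta]+\lambda X$ defines an IM-foliation. It is tame because $\cF_M$ is free. On the fundamental groupoid $\R^2/2\pi\mathbb Z(1,1)$, with target $x$ and source $y$, it integrates to the singular foliation generated by
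\[
\tilde X=e^{\lambda(y-x)}\sin x\,\partial_x+\sin y\,\partial_y.
\]
It integrates to the pair groupoid $S^1\times S^1$ if and only if $\lambda=0$.
\end{example}

\begin{remark}
Source-connectedness cannot be dropped from Theorem 2. Consider the trivial bundle of groups over $\R$ with fibre $\R\times\mathbb Z$ and coordinates $(x,y,n)$. The vector fields $\partial_x+cn\,\partial_y$, for $c\in\R$, span distinct multiplicative foliations with the same infinitesimal data.
\end{remark}

\appendix
\section{Smooth families of sections}

A smooth family of sections of a module need not have smooth coefficients with respect to given generators. The next two lemmas provide such coefficients in the cases used above.

\begin{lemma}\label{lem:lifting}
Let $\alpha:\mathsf E\to\mathsf H$ and $\beta:\mathsf F\to\mathsf H$ be continuous linear maps of Fr\'echet spaces with $\alpha(\mathsf E)\subseteq\beta(\mathsf F)$. Let $P\subseteq\R^k$ be open. For every smooth $e:P\to\mathsf E$ there is a smooth $z:P\to\mathsf F$ with $\alpha\circ e=\beta\circ z$.
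\end{lemma}

\begin{proof}
The space $\mathsf W=\{(e,z)\mid\alpha(e)=\beta(z)\}$ is a Fr\'echet space, and its projection to $\mathsf E$ is surjective. Since $C^\infty(P)$ is nuclear, $C^\infty(P,\mathsf E)=C^\infty(P)\widehat\otimes_\pi\mathsf E$, and likewise for $\mathsf W$ \cite[Theorems 44.1 and 50.1]{Tre}. The completed projective tensor product of continuous linear surjections of Fr\'echet spaces is surjective \cite[Proposition 43.9]{Tre}. So $e$ lifts to a smooth map $P\to\mathsf W$.
\end{proof}

\begin{lemma}\label{lem:relations}
Let $f:N\to M$ be smooth. Let $e_1,\dots,e_n$ be sections of a vector bundle over $M$. Let $e'_1,\dots,e_n'$ be sections of a vector bundle $E'\to N$, and let $\cK$ be a module in $E'$. Assume that, for local functions $u_i$ on $M$,
\[
\sum u_ie_i=0\quad\Longrightarrow\quad\sum(f^*u_i)\,e_i'\in\cK.
\]
Let $\gamma:N'\to N$ be such that $f\gamma$ is a submersion. Then, for local functions $u_i$ on $N'$,
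\[
\sum u_i\,e_i\circ f\gamma=0\quad\Longrightarrow\quad\sum u_i\,e_i'\circ\gamma\in\gamma^*\cK.
\]
\end{lemma}

\begin{proof}
Near a point $n_0$, write $N'=U\times P$ with $f\gamma=\pr_U$. Choose a Hausdorff neighbourhood $W\subseteq f\inv(U)$ of $\gamma(n_0)$ on which $\cK$ has generators $k_1,\dots,k_m$. Let $\mathsf E\subseteq C^\infty(U)^n$ be the closed subspace of relations among the $e_i$. Define
\[
\alpha(u)=\sum(f^*u_i)\,e_i'|_W\quad(u\in\mathsf E),\qquad \beta(z)=\sum z_lk_l\quad(z\in C^\infty(W)^m).
\]
By hypothesis, the image of $\alpha$ lies in the image of $\beta$.

A relation on $U\times P$ is a smooth map $P\to\mathsf E$. Lemma \ref{lem:lifting} therefore gives smooth functions $z_l$ on $W\times P$ with
\[
\sum u_i(f(w),y)\,e_i'(w)=\sum z_l(w,y)\,k_l(w).
\]
Substituting $w=\gamma(x,y)$ proves the claim near $n_0$.
\end{proof}

\end{document}
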